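\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\DeclareMathOperator{\supp}{supp}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\T}{\mathcal{T}^A}

\begin{document}
\title{Factoring the characteristic polynomial of a lattice by counting transversals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hallam and Sagan found two conditions on a partition of the atoms of a finite ranked lattice which determine the M\"obius function and make the characteristic polynomial factor. Their proof realizes the lattice as a quotient of a product of rooted trees. We prove the whole theorem by counting one set in two ways. One substitution in the resulting identity gives the M\"obius function, and a second gives the factorization. The same identity yields their converse for partitions induced by a multichain. An example with six atoms shows that this converse fails for arbitrary partitions.
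\end{abstract}

\section{Introduction}

In what follows, $L$ is a finite ranked lattice with least element $\hat0$, greatest element $\hat1$ and rank function $\rho$. We write $\rho(L)=\rho(\hat1)$. The \emph{M\"obius function} of $L$ is the unique function $\mu:L\to\mathbb{Z}$ such that
\begin{equation}\label{muEq}
\sum_{y\le x}\mu(y)=\delta_{\hat0,x}\qquad\text{for all }x\in L,
\end{equation}
and the \emph{characteristic polynomial} of $L$ is
$$
\chi(L,t)=\sum_{x\in L}\mu(x)\,t^{\rho(L)-\rho(x)}.
$$
For many lattices, the roots of $\chi(L,t)$ are the block sizes of a partition of the atoms. The main theorem of Hallam and Sagan~\cite[Theorem~14]{hs} gives a general criterion for this. Our purpose is to prove it directly from the two definitions above.

We first describe the earlier work; Sagan's survey~\cite{s:why} gives more background. Stanley~\cite{st} obtained such a factorization for semimodular supersolvable lattices, and Blass and Sagan~\cite{bs} did so for LL lattices. Terao~\cite{t} proved the criterion for geometric lattices, where the partitions in question are called nice, by decomposing the Orlik--Solomon algebra as a tensor product. To treat all ranked lattices, Hallam and Sagan developed a theory of homogeneous quotients of posets. They showed that $L$ is isomorphic to such a quotient of a product of rooted trees, and then followed the M\"obius function through the quotient. Hallam's generalization to other posets~\cite{h} and the textbook account in~\cite[Chapter~5]{s:book} also use quotients. Proofs without quotients have been given for the graph-theoretic results of~\cite{hs}, by Hallam, Martin and Sagan~\cite{hms}, and for a converse concerning hyperplane arrangements, by Liang, Wang and Zhao~\cite{lwz}. We know of no such proof of the main theorem in the literature.

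The ingredients of our proof are not new. Identifying $\mu$ with a signed count of sets of atoms by checking~\eqref{muEq} is a standard device. Blass and Sagan use it for~\cite[Theorem~1.1]{bs}, which generalizes Rota's broken circuit theorem~\cite{r}. The product in our identity~\eqref{countEq} occurs with $q=-1$ in the proof of~\cite[Lemma~10]{hs}, where it verifies a hypothesis about the quotient. Transversals are counted by size in the proof of~\cite[Theorem~3.4]{h}. What we add is that these two counts are cases of one identity in $L$ itself, and that this identity already proves the theorem. No auxiliary poset is needed.

The idea can be seen in $\Pi_3$, the lattice of set partitions of $\{1,2,3\}$. Call its atoms $a,b,c$ and split them into the blocks $\{a\}$ and $\{b,c\}$. There are six ways to take at most one atom from each block, namely
$$
\emptyset,\quad \{a\},\quad \{b\},\quad \{c\},\quad \{a,b\},\quad \{a,c\}.
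$$
Choosing block by block, we find that their generating function by size is $(1+q)(1+2q)$. Sorting them by their joins instead, we find one at $\hat0$, one at each atom and two at $\hat1$. These are the absolute values of $\mu$, and comparing the two counts gives $\chi(\Pi_3,t)=(t-1)(t-2)$.

Section~\ref{ct} makes this double count below each element of $L$, and so contains the complete proof of the main result, Theorem~\ref{mainThm}. Section~\ref{mc} is an application: it recovers the converse in~\cite{hs} for partitions induced by a multichain, and shows that the converse does not hold for all partitions. The last section poses two questions.

\section{Counting Transversals}\label{ct}

Let $(A_1,\dots,A_n)$ be an ordered partition of the atoms of $L$, with empty blocks allowed. For $x\in L$, put
$$
N_i(x)=|\{a\in A_i : a\le x\}|.
$$

\begin{defi}
An \emph{atomic transversal} is a tuple $\bs=(s_1,\dots,s_n)$ with $s_i\in A_i\cup\{\hat0\}$ for every $i$. Its \emph{support} is $\supp\bs=\{i: s_i\neq\hat0\}$ and its \emph{join} is $\bigvee\bs=s_1\vee\dots\vee s_n$. The set of atomic transversals with join $x$ is denoted by $\T_x$.
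\end{defi}

These are the sets $\T_x$ of~\cite{hs}, where $N_i(x)$ is written $|A_i\cap A_x|$. The statement there also names an equivalence relation on a product of trees, but that relation occurs in neither the hypotheses nor the conclusions.

\begin{thm}[{Hallam and Sagan~\cite[Theorem~14]{hs}}]\label{mainThm}
Assume that the partition $(A_1,\dots,A_n)$ has these two properties.
\begin{enumerate}
\item[(1)] For every $x\in L$ and every $\bs\in\T_x$, we have $|\supp\bs|=\rho(x)$.
\item[(2)] For every $x\neq\hat0$, some index $i$ has $N_i(x)=1$.
\end{enumerate}
Then
\begin{enumerate}
\item[(a)] $\mu(x)=(-1)^{\rho(x)}|\T_x|$ for every $x\in L$, and
\item[(b)] $\chi(L,t)=t^{\rho(L)-n}\displaystyle\prod_{i=1}^n(t-|A_i|)$.
\end{enumerate}
\end{thm}

\begin{proof}
Fix $x\in L$. We sum $q^{|\supp\bs|}$ over the atomic transversals $\bs$ with $\bigvee\bs\le x$ in two ways. First, group them by their join $y$ and apply property~(1). Second, note that $\bigvee\bs\le x$ if and only if $s_i\le x$ for all $i$, so each $s_i$ is chosen independently to be $\hat0$ or one of $N_i(x)$ atoms. This gives
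\begin{equation}\label{countEq}
\sum_{y\le x}|\T_y|\,q^{\rho(y)}=\prod_{i=1}^n\bigl(1+N_i(x)\,q\bigr).
\end{equation}

Set $q=-1$. The right side is $1$ if $x=\hat0$, and by property~(2) it is $0$ otherwise. So the function $y\mapsto(-1)^{\rho(y)}|\T_y|$ satisfies the equations~\eqref{muEq} which determine $\mu$. This proves (a).

Set $x=\hat1$ and $q=-1/t$. By (a) the left side is $t^{-\rho(L)}\chi(L,t)$, while the right side is $t^{-n}\prod_{i=1}^n(t-|A_i|)$. This proves (b).
\end{proof}

The rooted trees of~\cite{hs} were introduced to handle elements which are not joins of atoms. Here such an element needs no separate treatment, since it simply has $\T_x=\emptyset$.

\begin{example}
Let $L$ be the lattice of divisors of $m=p_1^{e_1}\cdots p_n^{e_n}$, where the $p_i$ are distinct primes and $e_i\ge1$. Take $A_i=\{p_i\}$. A product of $k$ distinct primes has rank $k$, and every divisor other than $1$ has a prime factor, so both properties hold. A squarefree divisor has one atomic transversal and any other divisor has none. Thus (a) is the usual formula for the M\"obius function of number theory, and (b) reads $\chi(L,t)=t^{e_1+\dots+e_n-n}(t-1)^n$.
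\end{example}

The proof gives a little more than was stated. It uses $\rho$ only through property~(1), so it works in any finite lattice with any function $\rho:L\to\mathbb{Z}$ having that property; compare~\cite[Theorem~4.4]{h}. Moreover, \eqref{countEq} does not depend on property~(2). Taking $q=-1$ therefore shows that, when property~(1) holds, property~(2) is equivalent to~(a).

\section{Multichains and a Converse}\label{mc}

We now consider when the factorization (b) alone implies property~(2). Call $x\neq\hat0$ \emph{bad} if $N_i(x)\neq1$ for all $i$, so that property~(2) says that no element is bad.

\begin{defi}
A multichain $C:\hat0=x_0\le x_1\le\dots\le x_n=\hat1$ \emph{induces} the partition in which $A_i$ consists of the atoms below $x_i$ but not below $x_{i-1}$. It satisfies the \emph{meet condition} if $x\wedge x_{i-1}\neq\hat0$ whenever $x$ is a join of two or more distinct atoms with $x\le x_i$ and $x\not\le x_{i-1}$.
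\end{defi}

The next lemma is a variant of~\cite[Lemma~16]{hs}.

\begin{lem}\label{badLem}
Suppose that the partition is induced by $C$, and let $x$ be minimal among the bad elements. Then the atoms below $x$ all lie in one block $A_j$, and $x$ is the join of two distinct ones.
\end{lem}

\begin{proof}
Let $j$ be the least index with $N_j(x)>0$. Since $x$ is bad, there are distinct $a,b\in A_j$ below $x$. Put $y=a\vee b$. An atom below $y$ lies in a block of index at most $j$ because $y\le x_j$, and of index at least $j$ because $y\le x$. So all atoms below $y$ lie in $A_j$. Hence $y$ is bad, and minimality gives $y=x$.
\end{proof}

As in~\cite{hs}, we obtain the converse by comparing coefficients at the lowest rank containing a bad element. Identity~\eqref{countEq} replaces the calculation in the quotient.

\begin{thm}[{Hallam and Sagan~\cite[Theorem~18]{hs}}]\label{convThm}
If $(A_1,\dots,A_n)$ is induced by $C$ and has property~(1), then these four statements are equivalent.
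\begin{enumerate}
\item[(i)] No element of $L$ is bad.
\item[(ii)] No join of two atoms from the same block is bad.
\item[(iii)] The meet condition holds for $C$.
\item[(iv)] $\chi(L,t)=t^{\rho(L)-n}\prod_{i=1}^n(t-|A_i|)$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (i). Then (ii) is immediate and (iv) is Theorem~\ref{mainThm}. An element violating the meet condition at the index $i$ would be above at least two atoms of $A_i$ and above no others, and so would be bad. Thus (iii) holds.

Now assume that (i) fails, and let $k$ be the least rank of a bad element. By Lemma~\ref{badLem}, each bad $x$ of rank $k$ is the join of two distinct atoms of a block $A_j$ which contains all the atoms below $x$. So (ii) fails. Also $x\le x_j$ and $x\wedge x_{j-1}=\hat0$, so (iii) fails.

To see that (iv) fails, put $d(y)=(-1)^{\rho(y)}|\T_y|-\mu(y)$. Subtracting~\eqref{muEq} from the case $q=-1$ of~\eqref{countEq} gives
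$$
\sum_{y\le x}d(y)=
\begin{cases}
\prod_{i=1}^n\bigl(1-N_i(x)\bigr)&\text{if $x$ is bad,}\\[3pt]
0&\text{otherwise.}
\end{cases}
$$
By induction on rank, $d$ vanishes at all ranks less than $k$. At rank $k$ we therefore have $d(x)=1-N_j(x)<0$ if $x$ is bad, with $j$ as above, and $d(x)=0$ if not. Taking $x=\hat1$ and $q=-1/t$ in~\eqref{countEq} yields
$$
t^{\rho(L)-n}\prod_{i=1}^n(t-|A_i|)-\chi(L,t)=\sum_{y\in L}d(y)\,t^{\rho(L)-\rho(y)}.
$$
The coefficient of $t^{\rho(L)-k}$ on the right is negative, so (iv) fails.
\end{proof}

For an arbitrary partition the values of $d$ can cancel, and then (iv) need not imply (i), even in a geometric lattice.

\begin{example}\label{sixEx}
Take four points $p_1,p_2,p_3,p_4$ on a line in the plane, and two further points $p_5,p_6$ on a second line through $p_1$. Let $L$ be the lattice of flats of this configuration, which has rank $3$. Its elements of rank $2$ are one line with four points, one with three points and six with two points. Their M\"obius values add up to $3+2+6=11$, so
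$$
\chi(L,t)=t^3-6t^2+11t-6=(t-1)(t-2)(t-3).
$$
Let $A_1=\{p_6\}$, $A_2=\{p_3,p_4\}$ and $A_3=\{p_1,p_2,p_5\}$. Property~(1) holds because neither of the lines $p_3p_6$ and $p_4p_6$ contains a third point. Statement (iv) holds as well. However, the four-point line has $(N_1,N_2,N_3)=(0,2,2)$ and is bad. Its value $d=1$ is cancelled by the value $d=-1$ at the line $p_2p_5$.
\end{example}

\section{Open Questions and Further Directions}

To deduce (i) from (iv), we needed the multichain only to ensure that $\prod_i(1-N_i(x))$ has the same sign for all bad elements $x$ of least rank. Example~\ref{sixEx} shows that some restriction is necessary. Which other natural families of partitions have this sign property?

The proof of Theorem~\ref{mainThm} relies on every atomic transversal having a join. This fails in the weighted partition poset, whose characteristic polynomial nevertheless factors; see the discussion in~\cite[Section~4]{h}. Is there a way to assign transversals to the elements of that poset so that a similar double count gives its factorization?

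\end{document}
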